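\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Endo-trivial modules via counting involutions]
{Endo-trivial modules for finite groups with semi-dihedral Sylow
$2$-subgroups via counting involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

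\begin{abstract}
We give a character-theoretic proof of the theorem of Koshitani and Lassueur
which describes the group of endo-trivial modules of a finite group with
semi-dihedral Sylow $2$-subgroups. A count of pairs of involutions takes the
place of the Alperin--Brauer--Gorenstein classification. The proof needs
neither homotopy theory nor computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

Endo-trivial modules are the invertible objects of the stable module category
of a finite group $G$ over an algebraically closed field $k$ of prime
characteristic. Their classes form an abelian group $T(G)$, with subgroups
\[
X(G)\leq K(G)\leq T(G)
\]
given by the one-dimensional modules and by the trivial source endo-trivial
modules. When the characteristic is $2$ and the Sylow $2$-subgroups are
semi-dihedral, Carlson, Mazza and Th\'evenaz \cite{CMT13} determined $T(G)$ up
to the summand $K(G)$. Koshitani and Lassueur \cite{KL} then computed this
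summand and obtained the following result.

\begin{thm}[{\cite[Theorem~1.1]{KL}}]\label{thm:main}
Suppose that $k$ is algebraically closed of characteristic $2$ and that the
Sylow $2$-subgroups of the finite group $G$ are semi-dihedral of order $2^m$,
$m\geq4$.
\begin{enumerate}
\item[\rm(a)] If $G/O_{2'}(G)\ncong\PGL_2^*(9)$, then
$T(G)\cong X(G)\oplus\IZ/2\IZ\oplus\IZ$.
\item[\rm(b)] If $G/O_{2'}(G)\cong\PGL_2^*(9)$, then
$T(G)\cong K(G)\oplus\IZ/2\IZ\oplus\IZ$, and $K(G)/X(G)$ embeds in $\IZ/3\IZ$.
This quotient is trivial for $G=\PGL_2^*(9)$ and has order $3$ for
$G=3.\PGL_2^*(9)$.
\end{enumerate}
\end{thm}

The proof in \cite{KL} runs through the list of the groups $G/O_{2'}(G)$ which
results from the classification of Alperin, Brauer and Gorenstein \cite{ABG}.
It also uses the Schur multipliers of these groups, the Bender--Suzuki theorem,
the reduction theorems of \cite{KLdih,LT}, the homotopy-theoretic description
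of $K(G)$ in \cite{Grodal,Craven}, and a computer calculation for
$3.\PGL_2^*(9)$.

The aim of this article is to prove Theorem~\ref{thm:main} with classical
block theory instead. We work in $G$ itself, and show that the block $B$ of a
module $M$ with $[M]\in K(G)$ has a linear character, apart from one
exceptional case. This forces $\dim_kM=1$. There are three steps.
\begin{enumerate}
\item[1.] Multiplication by the character of $M$ carries a generalised
character of norm $3$ of the principal block $B_0$ into $B$.
\item[2.] The character of $M$ has value $1$ on each product of two involutions
which has even order. Hence counting such products yields the same number $f$
for $B$ and for $B_0$. This number is a sum of three terms
$\pm\chi(t)^2/\chi(1)$, where $t$ is an involution.
\item[3.] In $B_0$ the trivial character makes $f$ large. So $B$ too has a
character of small degree.
\end{enumerate}
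The exception in part (b) comes from the coincidence
\[
1+\tfrac19-\tfrac4{10}=\tfrac19-\tfrac1{15}+\tfrac46 .
\]
In that case a subgroup of index $2$ has an irreducible character of degree
$3$, and we recognise $G/O_{2'}(G)$ from the classical list of finite subgroups
of $\GL_3(\mathbb C)$. The odd order theorem is not needed.

Counting involutions against generalised characters of small norm is the method
of Brauer and Suzuki \cite{BS}. For principal blocks, the character values in
Section~\ref{sec:char} and the degree relation~\eqref{eq:deg} go back to Brauer
\cite{Brauer} (see also \cite[Chapter~III]{ABG}). Olsson \cite{Olsson} treated
the characters of arbitrary blocks with semi-dihedral defect groups. We prove
the part of this theory that we need, and our contribution is the comparison of
$B$ with $B_0$. A comparison of a different kind, for dihedral blocks of
maximal defect and based on the Gorenstein--Walter classification, appears in
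\cite{KLTY}.

Sections~\ref{sec:not} and~\ref{sec:known} contain the notation and the results
we quote. Section~\ref{sec:local} collects elementary local properties of $G$.
We study the characters of $B$ in Section~\ref{sec:char} and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Notation and definitions}\label{sec:not}

From now on $k$ and $G$ are as in Theorem~\ref{thm:main}, and modules are
finitely generated. We fix a Sylow $2$-subgroup
\[
P=\la x,t\mid x^{2^{m-1}}=t^2=1,\ x^t=x^{-1+2^{m-2}}\ra
\]
of $G$ and set
\[
A:=\la x\ra,\quad x_j:=x^{2^j},\quad u:=x_{m-3},\quad z:=x_{m-2},\quad
C:=C_G(z).
\]
Thus $u$ has order $4$ and $Z(P)=\la z\ra$. The set $P\setminus A$ consists of
two $P$-classes: the involutions $x^{2i}t$ and the elements $x^{2i+1}t$ of
order $4$. The \emph{section} of a $2$-element $y$ is the set of elements of
$G$ whose $2$-part is conjugate to $y$.

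A $kG$-module $M$ is \emph{endo-trivial} if
$\End_k(M)\cong k\oplus(\mathrm{proj})$. The group $K(G)$ is the kernel of
$\Res^G_P:T(G)\to T(P)$. So it consists of the classes of the indecomposable
modules $M$ with $\Res^G_PM\cong k\oplus(\mathrm{free})$. These modules have
vertex $P$ and trivial source.

Characters are taken with respect to a splitting $2$-modular system with
residue field $k$, and are viewed as complex characters. We write $B_0(H)$ for
the principal block of a group $H$, and $B_0:=B_0(G)$. A \emph{basic set} of a
block is a $\IZ$-basis of the group generated by its irreducible Brauer
characters. The \emph{norm} of a class function $\theta$ is
$\la\theta,\theta\ra$. A \emph{signed character} is a function $\pm\chi$ with
$\chi$ irreducible, so its degree may be negative.

Finally, $\PGL_2^*(9)=\mathrm M_{10}$ is the unique subgroup of index $2$ in
$\Aut(\fA_6)$ with semi-dihedral Sylow $2$-subgroups. Its central extension
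$3.\PGL_2^*(9)$ contains the perfect group $3.\fA_6$ with index $2$.

\section{Known results}\label{sec:known}

As in \cite{KL}, the starting point is the reduction from $T(G)$ to $K(G)$.

\begin{thm}[{\cite[Theorem~7.1]{CT}, \cite[Propositions~6.1 and~6.4]{CMT13}}]
\label{thm:CMT}
We have $T(G)\cong K(G)\oplus\IZ/2\IZ\oplus\IZ$.
\end{thm}

We use textbook block theory \cite{NT,Navarro}, in particular the following
facts. Part (a) combines the second and third main theorems with the
orthogonality relations.

\begin{thm}[Brauer]\label{thm:Brauer}
Let $H$ be a finite group.
\begin{enumerate}
\item[\rm(a)] Let $y\in H$ be a $2$-element and let $\Phi$ be a basic set of
$B_0(C_H(y))$. There are numbers $d_{\chi\varphi}$, integers if $y^2=1$, such
that $\chi(yr)=\sum_{\varphi\in\Phi}d_{\chi\varphi}\varphi(r)$ for all
$\chi\in\Irr(B_0(H))$ and all $r\in C_H(y)$ of odd order. The functions
$\sum_\chi\overline{d_{\chi\varphi}}\,\chi$ vanish outside the section of $y$.
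Their Gram matrix is the Cartan matrix of $B_0(C_H(y))$ with respect to $\Phi$.
\item[\rm(b)] The block $B_0(H)$ has only one simple module if and only if $H$
is $2$-nilpotent. Its Cartan matrix is then $(|H|_2)$.
\item[\rm(c)] If $Z\unlhd H$ has order $2$, then $\Irr(B_0(H/Z))$ consists of
the characters in $\Irr(B_0(H))$ with $Z$ in their kernel. The two blocks have
the same Brauer characters, and the Cartan matrix of $B_0(H)$ is twice that of
$B_0(H/Z)$.
\end{enumerate}
\end{thm}

The remaining three results are needed only in the exceptional case.

\begin{thm}[{\cite[Chapter~V]{Blichfeldt}}]\label{thm:GL3}
A finite irreducible subgroup of $\GL_3(\mathbb C)$ either has an abelian
normal subgroup with quotient $\fA_3$ or $\fS_3$, or is isomorphic modulo
scalars to one of
\[
3^2{:}4,\quad 3^2{:}Q_8,\quad 3^2{:}\SL_2(3),\quad \fA_5,\quad \PSL_2(7),
\quad\fA_6 .
\]
\end{thm}

\begin{lem}[{\cite[pp.~4--5]{ATLAS}}]\label{lem:M10}
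In $\PGL_2^*(9)$ all involutions are conjugate, their centralisers are Sylow
$2$-subgroups, of order $16$, and the normaliser of a four-subgroup is
isomorphic to $\fS_4$. Moreover $H^2(\fA_6,k^\times)\cong\IZ/3\IZ$.
\end{lem}

\begin{thm}[\cite{Broue}]\label{thm:Broue}
Let $U$ be a direct summand of a permutation $kG$-module and let $R\leq P$.
Then $U$ has a basis permuted by $P$, and the dimension of the Brauer quotient
$U(R)$ is the number of basis vectors fixed by $R$. The module $U$ has an
indecomposable summand with vertex $R$ if and only if $U(R)$ has a non-zero
projective $k[N_G(R)/R]$-summand.
\end{thm}

\section{Local properties of groups with semi-dihedral Sylow
\texorpdfstring{$2$}{2}-subgroups}\label{sec:local}

\begin{lem}\label{lem:local}\leavevmode
\begin{enumerate}
\item[\rm(a)] $N_G(P)=P\times O_{2'}(N_G(P))$.
\item[\rm(b)] If $y\in A\setminus\la z\ra$, then $C_G(y)$ is $2$-nilpotent with
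Sylow $2$-subgroup $A$, and $y$ has exactly two $G$-conjugates in $A$, namely
$y$ and $y^t$.
\item[\rm(c)] If $t$ is not conjugate to $z$, then $C_G(t)$ is $2$-nilpotent
and $|C_G(t)|_2=4$.
\item[\rm(d)] There is a homomorphism $C\to\{\pm1\}$ which maps $x$ to $-1$.
\item[\rm(e)] If $C$ is $2$-nilpotent, then $G$ has a subgroup $H$ of index $2$
with $H\cap P=\la x^2,t\ra$. Otherwise all elements of order $4$ of $G$ are
conjugate.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This holds because $\Aut(P)$ is a $2$-group.

(b) As $|Z(P)|=2$, the element $y$ centralises no Sylow $2$-subgroup of $G$. So
the cyclic group $A$ is a Sylow $2$-subgroup of $C_G(y)$, which is therefore
$2$-nilpotent. By Sylow's theorem the conjugates of $y$ in $A$ are conjugate to
$y$ in $N_G(A)$, and $N_G(A)=C_G(A)P$ because $\Aut(A)$ is a $2$-group.

(c) Every conjugate of $t$ in $P$ has a centraliser of order $4$ in $P$. Hence
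$\la t,z\ra$ is a Sylow $2$-subgroup of $C_G(t)$. It has no automorphism of
order $3$ fixing $t$, so Burnside's transfer theorem applies.

(d) The quaternion group $Q=\la x^2,xt\ra$ contains no involution other than
$z$, and no element of order $2^{m-1}$. So no element of $Q$ is $C$-conjugate
to an element of $P\setminus Q$. Now apply the focal subgroup theorem.

(e) All elements of order $4$ of $P$ have square $z$, so they are $G$-conjugate
only if they are $C$-conjugate. If $C$ is $2$-nilpotent, then $u$ is therefore
not conjugate to $xt$, and we argue as in (d) with $G$ and $\la x^2,t\ra$.
Otherwise, by Frobenius' normal complement theorem, an element of $C$ of odd
order acts non-trivially on a subgroup $R\leq P$. Such an $R$ is a four-group
or is quaternion of order $8$. The first is impossible as $z\in R$ is fixed. In
the second case the three cyclic subgroups of order $4$ of $R$ are permuted
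transitively, so $u$ is conjugate to $xt$.
\end{proof}

\section{Characters in the block of a trivial source endo-trivial module}
\label{sec:char}

Let $M$ be an indecomposable $kG$-module with $[M]\in K(G)$. Let $B$ be its
block and let $\psi$ be the character of its unique trivial source lift.
Everything below applies in particular to $M=k$, where $B=B_0$ and $\psi=1$.
For a $2$-element $y\neq1$ and a block $B'$ of $G$, put
\[
\gamma_y^{B'}:=\sum_{\chi\in\Irr(B')}\chi(y^{-1})\chi .
\]
The next lemma rests on well-known properties of endo-trivial modules; compare
\cite[Theorem~2.2]{LM} and \cite[Proposition~9.1]{CMT14}.

\begin{lem}\label{lem:psi}\leavevmode
\begin{enumerate}
\item[\rm(a)] If $g\in G$ has even order, then $\psi(g)$ is a root of unity of
odd order. It equals $1$ if $g$ is also a $2$-element or is conjugate to
$g^{-1}$.
\item[\rm(b)] $\gamma_y^B=\psi\,\gamma_y^{B_0}$ for every $2$-element $y\neq1$.
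\item[\rm(c)] If $B$ contains a one-dimensional module $L$, then $M\cong L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The restriction of $M$ to $\la g\ra$ is the sum of a one-dimensional module
and a projective module. So on $\la g\ra$ the character $\psi$ is the sum of a
linear character of odd order and a projective character, and the latter
vanishes at $g$. If $g$ is conjugate to $g^{-1}$, then $\psi(g)$ is also real.

(b) The functor $M\otimes_k-$ is a self-equivalence of the stable module
category. It sends a non-projective simple module to an indecomposable module
plus a projective one, and it preserves $\Ext^1$. The simple modules of a block
are linked by $\Ext^1$. Hence, by induction on the length of $N$, for each
block $B'$ of positive defect there is a block $B''$ such that, for every
$B'$-module $N$, the components of $M\otimes_kN$ outside $B''$ are projective.
The map $B'\mapsto B''$ permutes the blocks of positive defect, its inverse
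being given by $M^*$, and it sends $B_0$ to $B$.

A lattice with projective reduction is projective. Hence $\psi\gamma_y^{B'}$ is
a combination of $\Irr(B'')$ plus a combination $\Pi$ of projective characters
of other blocks. Now $\gamma_y^{B'}$ is orthogonal to all projective
characters, that is, it vanishes on elements of odd order. The same then holds
for $\psi\gamma_y^{B'}$, so $\Pi=0$. Finally $\sum_{B'}\gamma_y^{B'}$, to which
blocks of defect zero contribute nothing, is supported on the class of $y$. By
(a) it is unchanged on multiplication by $\psi$. Comparing $B$-components gives
the claim.

(c) The module $L^*\otimes_kM$ lies in $B_0$, so its Green correspondent lies
in $B_0(N_G(P))$. Both $P$ and $O_{2'}(N_G(P))$ act trivially on this
correspondent. By Lemma~\ref{lem:local}(a) it is the trivial module, and hence
so is $L^*\otimes_kM$.
\end{proof}

Suppose that $C_G(y)$ is $2$-nilpotent. Then Theorem~\ref{thm:Brauer}(a),(b)
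and Lemma~\ref{lem:psi} give
\begin{equation}\label{eq:gamma}
\gamma_y^B=
\begin{cases}
|C_G(y)|_2\,\psi&\text{on the section of }y,\\
0&\text{elsewhere,}
\end{cases}
\qquad \la\gamma_y^B,\gamma_y^B\ra=|C_G(y)|_2 .
\end{equation}
For a function $\theta$ on $A$ which vanishes on $\la z\ra$, let $\theta^*$ be
the $B$-component of $\Ind_A^G\theta$, that is,
\[
\theta^*:=\sum_{\chi\in\Irr(B)}\la\theta,\chi|_A\ra\chi
=\frac1{|A|}\sum_{y\in A\setminus\la z\ra}\theta(y)\gamma_y^B .
\]
By \eqref{eq:gamma} and Lemma~\ref{lem:local}(b),
\begin{equation}\label{eq:star}
\theta^*(g)=\psi(g)\bigl(\theta(y)+\theta(y^t)\bigr)
\quad\text{for $g$ in the section of }y\in A\setminus\la z\ra,
\end{equation}
and $\theta^*$ vanishes outside these sections, in particular at $1$, $z$ and
$t$. By Frobenius reciprocity, for two such functions,
\begin{equation}\label{eq:inner}
\la\theta^*,\eta^*\ra=\la\theta+\theta^t,\eta\ra .
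\end{equation}

Let $\mu\in\Irr(A)$ have order $4$, so that $\mu(z)=1$ and $\mu^t=\bar\mu$. Set
\[
\Theta:=(1-\mu)^*,\qquad\Theta':=(\mu^2-\mu)^* .
\]
By \eqref{eq:inner} these generalised characters have norm $3$ and inner
product $1$. So they share one or three constituents. In the second case
$\Theta-\Theta'$ would be twice a signed character, whereas it has degree $0$.
Therefore
\[
\Theta=\alpha+\beta-\sigma,\qquad\Theta'=\alpha'+\beta'-\sigma
\]
with five pairwise orthogonal signed characters of $B$. We denote the degrees
of $\alpha,\beta,\alpha',\beta',\sigma$ by $a,b,a',b',s$, so that
$s=a+b=a'+b'$. If $M=k$, then one of $\alpha,\beta$ is the trivial character,
because $\la\Theta,1\ra=1$ and $\la\Theta',1\ra=0$.

\begin{prop}\label{prop:f}
The number
\[
f:=\frac{\alpha(t)^2}{a}+\frac{\beta(t)^2}{b}-\frac{\sigma(t)^2}{s}
=\frac{\bigl(b\,\alpha(t)-a\,\beta(t)\bigr)^2}{a\,b\,s}
\]
is positive and does not depend on $M$. It is unchanged if $\alpha,\beta,a,b$
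are replaced by $\alpha',\beta',a',b'$.
\end{prop}

\begin{proof}
The two expressions agree since $\sigma(t)=\alpha(t)+\beta(t)$. Let $\pi(g)$ be
the number of pairs of conjugates of $t$ with product $g$. The class
multiplication formula reads
\[
\pi=c\sum_{\chi\in\Irr(G)}\frac{\chi(t)^2}{\chi(1)}\,\chi,
\qquad c:=\frac{|G|}{|C_G(t)|^2},
\]
so $\la\Theta,\pi\ra=cf$. If $\pi(g)\neq0$, then $g$ is conjugate to $g^{-1}$.
By Lemma~\ref{lem:psi}(a), the factor $\psi(g)$ in \eqref{eq:star} can
therefore be omitted when computing $\la\Theta,\pi\ra$. Thus $f$ does not
depend on $M$. All terms $\Theta(g)\pi(g)$ are non-negative, and the term for
$g=x^2=(x^2t)t$ is positive, so $f>0$. Finally $\Theta-\Theta'=(1-\mu^2)^*$ is
supported on the sections of the generators of $A$. By
Lemma~\ref{lem:local}(b) no such generator is conjugate to its inverse, so
$\la\Theta-\Theta',\pi\ra=0$.
\end{proof}

To exploit this we need the values at $t$. We reach them by going down the
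chain $x,x^2,x^4,\dots,z$, using the following observation.

\begin{lem}\label{lem:rigid}
Let $j\geq2$ and let $W$ be a class function of norm at most $2^{j+2}$ which is
orthogonal to $\Theta-\Theta'$. If the inner products of $W$ with
$\alpha,\beta,\alpha',\beta'$ are integers congruent to $1$ modulo $2^j$, then
they all equal $1$.
\end{lem}

\begin{proof}
We have $\la W,\alpha+\beta\ra=\la W,\alpha'+\beta'\ra$. So if one of the four
integers differs from $1$, then at least two do. The norm of $W$ is then at
least $2(2^j-1)^2>2^{j+2}$.
\end{proof}

\begin{lem}\label{lem:A}\leavevmode
\begin{enumerate}
\item[\rm(a)] On $A\setminus\la z\ra$ we have $\alpha=\beta=1$,
$\alpha'=\beta'=\mu^2$ and $\sigma=\mu+\bar\mu$.
\item[\rm(b)] If $\xi\in\{\alpha,\beta,\alpha',\beta'\}$, then
$\xi(z)\equiv1\pmod{2^{m-2}}$ and $\xi(1)\equiv\xi(z)\pmod{2^{m-1}}$.
\item[\rm(c)] If $\varepsilon:G\to\{\pm1\}$ is a homomorphism with
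$\varepsilon(x)=-1$, then $\varepsilon\Theta=\Theta'$ and
$\varepsilon\sigma=\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:star}, a Galois automorphism which fixes the roots of unity of odd
order fixes $\Theta$ and $\Theta'$, and hence $\sigma$. It cannot interchange
$\alpha$ and $\beta$, or $\alpha'$ and $\beta'$, as this would give $f=0$. So
each $\xi\in\{\alpha,\beta,\alpha',\beta'\}$ is integer-valued on $A$. Thus
$\xi|_A$ is an integral combination of the permutation characters
$\Ind_{\la x_i\ra}^A1$, and consequently
\begin{equation}\label{eq:cong}
\xi(x_j)\equiv\xi(x_{j-1})\pmod{2^j}\qquad(1\leq j\leq m-1).
\end{equation}

For $0\leq j\leq m-3$ let $\theta_j$ be the function on $A$ with value
$2^{j+1}$ on the generators of $\la x_j\ra$ and $0$ elsewhere. Then
$\la\theta_j^*,\xi\ra=\xi(x_j)$. By \eqref{eq:inner} the $\theta_j^*$ are
pairwise orthogonal, of norm $2^{j+2}$. Since $\theta_0=1-\mu^2$ and
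$\theta_1=1+\mu^2-\mu-\bar\mu$, we have $\theta_0^*=\Theta-\Theta'$ and
$\theta_1^*=\Theta+\Theta'$. This gives the stated value of $\xi(x)$, and
$\xi(x_1)=1$. Induction on $j$, using \eqref{eq:cong} and
Lemma~\ref{lem:rigid} with $W=\theta_j^*$, yields $\xi(x_j)=1$ for
$2\leq j\leq m-3$. The values of $\sigma=\alpha+\beta-\Theta$ follow from
\eqref{eq:star}. This proves (a).

Part (b) is \eqref{eq:cong} for $j=m-2$ and $j=m-1$. In (c), the first equality
follows from \eqref{eq:star}. The second follows because, by (b), $\sigma$ is
the only one of the five signed characters with even degree.
\end{proof}

The next lemma is a form of a result of Brauer \cite{Brauer} on groups with
dihedral Sylow $2$-subgroups.

\begin{lem}\label{lem:Cartan}
If $C$ is not $2$-nilpotent, then $B_0(C)$ has a basic set $\{1,\varphi\}$ with
Cartan matrix
\[
\begin{pmatrix}2^{m-2}+2&2^{m-2}-2\\2^{m-2}-2&2^{m-2}+2\end{pmatrix},
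\]
such that $q:=\varphi(1)$ satisfies $q\equiv1\pmod{2^{m-2}}$ and $q\neq1$.
\end{lem}

\begin{proof}
We apply the above to the group $C$ and the trivial module. With $\varepsilon$
from Lemma~\ref{lem:local}(d), we may write $\Theta=1+\varphi-\sigma$ and
$\Theta'=\varepsilon+\varepsilon\varphi-\sigma$, where
$\varphi(1)\equiv1\pmod{2^{m-2}}$.

Let $\nu\in\Irr(A/\la z\ra)$ with $\nu^4\neq1$. By \eqref{eq:inner} and
Lemma~\ref{lem:A}(a), $(\nu-\mu)^*$ has norm $2$ and inner product $-1$ with
$\sigma$. So it equals $\sigma_\nu-\sigma$ for a signed character $\sigma_\nu$.
By \eqref{eq:inner} again, the $2^{m-3}-2$ pairs $\{\nu,\bar\nu\}$ give
pairwise orthogonal $\sigma_\nu=\sigma_{\bar\nu}$. On elements of odd order,
\begin{equation}\label{eq:dec}
\varepsilon=1,\qquad\varepsilon\varphi=\varphi,\qquad
\sigma_\nu=\sigma=1+\varphi .
\end{equation}

We claim that $1,\varepsilon,\varphi,\varepsilon\varphi,\sigma$ and the
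$\sigma_\nu$ are, up to sign, the irreducible characters of
$B_0(C/\la z\ra)$. By construction, $\chi\in\Irr(B_0(C))$ is in this list if
and only if the multiplicities $\la\nu,\chi|_A\ra$, for
$\nu\in\Irr(A/\la z\ra)$, are not all equal. If $z\notin\ker\chi$, they are all
zero. If $z\in\ker\chi$ and they are all equal, then $\chi(u)=0$. This is
impossible: the class of $u\la z\ra$ in $C/\la z\ra$ has odd length $n$, and
$n\chi(u)/\chi(1)$ has the same image in $k$ as $n$, because $\chi$ lies in the
principal block. The claim follows.

By \eqref{eq:dec} and Theorem~\ref{thm:Brauer}(b),(c), the restrictions of $1$
and $\varphi$ form a basic set. Up to sign, the decomposition matrix of
$B_0(C/\la z\ra)$ has the rows $(1,0)$ and $(0,1)$ twice each, and the row
$(1,1)$ exactly $2^{m-3}-1$ times. Doubling the resulting Cartan matrix gives
the stated one. Lastly $q\neq1$, since by Lemma~\ref{lem:psi}(c) the only
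one-dimensional module in $B_0(C)$ is trivial.
\end{proof}

\begin{prop}\label{prop:t}
For a suitable labelling of $\alpha,\beta$ and of $\alpha',\beta'$, we have:
\begin{enumerate}
\item[\rm(a)] if $t$ is not conjugate to $z$, then $\alpha(t)=-\beta(t)=\pm1$;
\item[\rm(b)] if $C$ is $2$-nilpotent, then $\alpha(z)=\beta(z)=1$;
\item[\rm(c)] if $C$ is not $2$-nilpotent, then $\alpha(z)=\alpha'(z)=1$ and
$\beta(z)=\beta'(z)=q$, with $q$ as in Lemma~\ref{lem:Cartan}.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:gamma} and Lemma~\ref{lem:local}(c) we have
$\sum_{\chi\in\Irr(B)}\chi(t)^2=4$. The values of
$\alpha,\beta,\alpha',\beta'$ at $t$ are odd, because their degrees are. So
these values are $\pm1$, and $\sigma(t)=0$.

(b) By \eqref{eq:gamma} and Lemma~\ref{lem:A}(b), we may apply
Lemma~\ref{lem:rigid} to $W=\gamma_z^B$ with $j=m-2$.

(c) By Theorem~\ref{thm:Brauer}(a) and Lemma~\ref{lem:psi}(a),(b), we have
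$\gamma_z^B=D+qE$, where $D$ and $E$ are generalised characters supported on
the section of $z$, with the Gram matrix displayed in Lemma~\ref{lem:Cartan}.
Hence $W:=D+E$ and $Y:=D-E$ are orthogonal to $\Theta$ and $\Theta'$, and
\[
\la W,W\ra=2^m,\qquad\la Y,Y\ra=8,\qquad\la W,Y\ra=0 .
\]
As $q\equiv1\pmod{2^{m-2}}$, the coefficients of $W$ and $\gamma_z^B$ agree
modulo $2^{m-2}$. By Lemmas~\ref{lem:A}(b) and~\ref{lem:rigid}, each of
$\alpha,\beta,\alpha',\beta'$ has coefficient $1$ in $W$, and so $\sigma$ has
coefficient $2$. The coefficients of $\alpha,\beta,\alpha',\beta'$ in $Y=W-2E$
are odd, hence $\pm1$, and
\[
\la Y,\alpha+\beta\ra=\la Y,\sigma\ra=\la Y,\alpha'+\beta'\ra .
\]
If this number were non-zero, then
$Y=\pm(\alpha+\beta+\alpha'+\beta'+2\sigma)$ and $\la W,Y\ra=\pm8$, a
contradiction. So we may assume that $\alpha,\alpha'$ have coefficient $1$ in
$Y$ and that $\beta,\beta'$ have coefficient $-1$. The claim follows from
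$\gamma_z^B=W+\frac{q-1}2(W-Y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation of Section~\ref{sec:char} and write $O:=O_{2'}(G)$.

\begin{prop}\label{prop:dich}
If $\dim_kM>1$, then $m=4$, all involutions of $G$ are conjugate, $C$ is
$2$-nilpotent, $\sigma(1)=-6$ and $\sigma(z)=2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:psi}(c) the block $B$ has no linear character. In each case
we bound $f$ from below by computing it in $B_0$, and from above by computing
it in $B$. This is permitted by Proposition~\ref{prop:f}.

\smallskip\noindent
\textsf{Case 1}: $t$ is not conjugate to $z$. By Proposition~\ref{prop:t}(a)
and Lemma~\ref{lem:A}(b), we have $f=1/a+1/b$ with
$a\equiv b\equiv1\pmod4$. Thus $B_0$ gives $f\geq1-1/3$, whereas $B$ gives
$f\leq2/5$. This is a contradiction.

\smallskip\noindent
\textsf{Case 2}: $t$ is conjugate to $z$ and $C$ is $2$-nilpotent. By
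Proposition~\ref{prop:t}(b) and Lemma~\ref{lem:A}(b), we have $\sigma(z)=2$ and
\[
f=\frac1a+\frac1b-\frac4s,\qquad a\equiv b\equiv1\pmod{2^{m-1}}.
\]
In $B_0$ this reads $f=1+1/n-4/(n+1)$ with $n\equiv1\pmod 8$, and $n\neq1$ as
$f>0$. Hence $f>2/3$. In $B$ we have $1/a+1/b\leq2/9$, so $-4/s>4/9$, that is,
$-9<s<0$. Since $s\equiv2\pmod{2^{m-1}}$, we obtain $s=-6$ and $m=4$.

\smallskip\noindent
\textsf{Case 3}: $t$ is conjugate to $z$ and $C$ is not $2$-nilpotent. We first
derive relations which hold in both blocks. By Lemma~\ref{lem:local}(e) every
element of $P$ is conjugate to an element of $A$. By Lemma~\ref{lem:A}(a) and
Proposition~\ref{prop:t}(c), both $\alpha$ and $\alpha'$ therefore equal $1$ on
$P\setminus\{1\}$, except that $\alpha'=-1$ on the $2^{m-2}$ generators of $A$.
Summing over $P$ gives
\[
a\equiv1,\qquad a'\equiv1+2^{m-1}\pmod{2^m}.
\]
In particular $a\neq a'$ and $1/a'\leq1/9$. Proposition~\ref{prop:f} gives
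$1/a+q^2/b=1/a'+q^2/b'$. As $a'-a=b-b'\neq0$, this amounts to
\begin{equation}\label{eq:deg}
bb'=q^2aa' .
\end{equation}
Setting $h:=1/a+1/a'$, we deduce that
\[
f=\frac{(b-qa)^2}{a\,b\,s}=\frac{b}{as}+\frac{b'}{a's}-\frac{2q}s
=h-\frac{2(q+1)}s .
\]
Since $f>0$, the numbers $b/(as)$ and $b'/(a's)$ are positive. Their sum is
$h-2/s$ and their product is $q^2/s^2$. So $h-2/s\geq2|q|/|s|$, and hence
$h\geq2(|q|-1)/|s|$. As $q\geq5$ or $q\leq-3$, it follows that
\[
f\leq h+\frac{|q+1|}{|q|-1}\,h\leq\frac52\,h .
\]

In $B$ we have $a\neq1$, so $1/a\leq1/17$ and
$f\leq\frac52\bigl(\frac1{17}+\frac19\bigr)<\frac49$.

In $B_0$ the trivial character is $\alpha$, because $\beta(z)=q\neq1$. So $a=1$
and $f=(b-q)^2/(b(b+1))$, where $b(b+1)>0$. Substituting $b'=b+1-a'$ in
\eqref{eq:deg}, we find
\[
\frac{b+q^2}{b(b+1)}=\frac1{a'}\leq\frac19,\qquad\text{so}\qquad
9q^2\leq b^2-8b<(b-4)^2 .
\]
If $b>0$, then $b>8$ and $3q<b-4$, so $3(b-q)>2(b+2)$. If $b<0$, then
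$b-3q<4$. Moreover $b-3q\equiv-2q\equiv-2\pmod8$ by Lemma~\ref{lem:A}(b). So
$b-3q<0$, which means that $3(q-b)>2|b|$. In both cases
$9(b-q)^2>4b(b+1)$. Thus $f>\frac49$, a contradiction.
\end{proof}

\begin{prop}\label{prop:exc}
If $\dim_kM>1$, then $G/O\cong\PGL_2^*(9)$ and $O$ acts on $M$ by scalars.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:dich}. Let $H$ be the subgroup of index $2$ from
Lemma~\ref{lem:local}(e). Its Sylow $2$-subgroup $\la u,t\ra$ is dihedral of
order $8$, and so is generated by involutions. As $G=HC$, all involutions of
$H$ are $H$-conjugate to $z=u^2$. Hence $H$ has no subgroup of index $2$.

By Lemma~\ref{lem:A}(c), the irreducible character $-\sigma$ vanishes outside
$H$. So $-\sigma=\Ind_H^G\tau$ for some $\tau\in\Irr(H)$, with $\tau(1)=3$ and
$\tau(z)=-1$. Let $Z\unlhd H$ consist of the elements which act by scalars in a
representation affording $\tau$. It contains no involution, so it has odd
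order. Thus $H/Z$ has dihedral Sylow $2$-subgroups of order $8$ and no subgroup
of index $2$. By Theorem~\ref{thm:GL3} it is $\PSL_2(7)$ or $\fA_6$, and so
$Z=O$. Since $P$ has no direct factor of order $2$, the group $G/O$ embeds in
$\Aut(H/O)$. The Sylow $2$-subgroups of $\Aut(\PSL_2(7))=\PGL_2(7)$ are
dihedral. Therefore $G/O\cong\PGL_2^*(9)$.

Write $\tau|_O=3\zeta$. The block $B$ covers the $G$-orbit $\{\zeta,\zeta^x\}$.
By Clifford's theorem the length of this orbit divides the odd number
$\alpha(1)$. So $\zeta$ is $G$-invariant, and $O$ acts on every $B$-module
through the linear character $\zeta$.
\end{proof}

\begin{lem}\label{lem:3M10}
If $G=3.\PGL_2^*(9)$, then $K(G)\neq X(G)$.
\end{lem}

\begin{proof}
Here $O$ is central of order $3$, and $X(G)$ is trivial. By
Lemma~\ref{lem:M10} all involutions of $G$ are conjugate and
$C=O\times P=N_G(P)$. Let $\zeta$ be a non-trivial one-dimensional $kC$-module,
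and write $U:=\Ind_C^G\zeta=N\oplus N'$, where $N$ is the Green correspondent
of $\zeta$. It suffices to show that $\Res^G_PN\cong k\oplus(\mathrm{free})$.

The restriction of $U$ to $P$ is the permutation module on the involutions of
$G$. Put $V:=\la z,t\ra$. Counting the involutions in the centralisers of $z$,
$V$ and $u$ gives
\[
\dim_kU(\la z\ra)=5,\qquad\dim_kU(V)=3,\qquad\dim_kU(\la u\ra)=1 .
\]
As a module for $N_G(V)/V\cong O\times\fS_3$, the Brauer quotient $U(V)$ is the
tensor product of $\zeta|_O$ with the natural permutation module of $\fS_3$. So
it has a projective summand of dimension $2$. By Theorem~\ref{thm:Broue}, $U$
has a summand with vertex $V$, and hence $N'(V)\neq0$.

Choose bases of $N$ and $N'$ which are permuted by $P$. As $N$ has vertex $P$,
its basis contains a vector $v$ fixed by $P$. Thus $u$ fixes no basis vector of
$N'$. Every subgroup of $P$ properly containing $V$ contains $u$, so some basis
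vector of $N'$ has stabiliser exactly $V$. The four vectors in its orbit are
fixed by $z$. Hence $\dim_kN(\la z\ra)=1$, and by conjugacy the same holds for
every involution of $P$. So $P$ acts freely on the basis vectors of $N$ other
than $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:CMT} we need only consider $K(G)$. Part (a) follows from
Proposition~\ref{prop:exc}.

Suppose that $G/O\cong\PGL_2^*(9)$. By Proposition~\ref{prop:exc}, the group
$O$ acts by scalars on every indecomposable $M$ with $[M]\in K(G)$. This
defines a homomorphism
\[
K(G)\longrightarrow\Hom(O,k^\times)^G .
\]
It is injective. Indeed $N_G(P)\leq C\leq OP$ by Lemma~\ref{lem:M10}, so if $O$
acts trivially on $M$, then the Green correspondent of $M$ is trivial. The
exact sequence
\[
\Hom(G,k^\times)\longrightarrow\Hom(O,k^\times)^G\longrightarrow
H^2(G/O,k^\times)
\]
now shows that $K(G)/X(G)$ embeds in $H^2(G/O,k^\times)$. The latter group has
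odd order, so it embeds by restriction in $H^2(\fA_6,k^\times)\cong\IZ/3\IZ$.

If $G=\PGL_2^*(9)$, then $O=1$, and so $K(G)$ is trivial. If
$G=3.\PGL_2^*(9)$, then $K(G)/X(G)$ has order $3$ by Lemma~\ref{lem:3M10}.
\end{proof}

\end{document}
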